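\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\Top}{Top}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sbe}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}
\pagestyle{plain}

\title{The local dimension of the divisibility order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_n$ be the set $\{1,2,\ldots,n\}$ ordered by divisibility. Lewis and Souza showed that the dimension of $D_n$ is $(\log n)^{2+o(1)}$. The local dimension of a poset is a variant in which one may use linear extensions of subposets and counts only how often each element appears. For $D_n$ this parameter was known only to lie between $(\log n)^{1-o(1)}$ and $(\log n)^{2+o(1)}$. We determine the exponent, showing that the local dimension is $(\log n)^{1+o(1)}$. More precisely, it is at least $\log n/(\log\log n)^{1/2+o(1)}$ and at most $(2+o(1))\log n/\log\log\log n$. So neither of the earlier bounds has the correct order. We also prove corresponding estimates for the poset of subsets of an $N$-element set having at most $s$ elements.
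\end{abstract}

\section{Introduction}

For a positive integer $n$ we write $[n]=\{1,2,\ldots,n\}$. Logarithms are to base $2$, except that $\ln$ is the natural logarithm. All posets are finite. A {\em partial linear extension} of a poset $P$, or {\em ple}, is a linear extension of a subposet of $P$. A family $\cL$ of ple's is a {\em local realizer} of $P$ if
\begin{equation}
\label{real}
x\not\le y \text{ in } P \implies \text{some $L\in\cL$ contains both $x$ and $y$, with $x$ above $y$.}
\end{equation}
The {\em frequency} of $x$ is the number of members of $\cL$ containing it. The {\em local dimension}, $\ldim P$, is the least $k$ such that $P$ has a local realizer in which all frequencies are at most $k$. If every ple is required to contain all of $P$, then one obtains the {\em dimension}, $\dim P$, of Dushnik and Miller~\cite{DM}. Thus $\ldim P\le\dim P$, and neither parameter increases on passing to a subposet.

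We will be concerned with the {\em divisibility order} $D_n$, which is $[n]$ with $u$ below $v$ when $u$ divides $v$. For example, the two lists
$$
1,2,4,3,6,5 \qquad\text{and}\qquad 1,5,3,2,6,4,
$$
read from bottom to top, form a local realizer of $D_6$. We will also need the {\em truncated Boolean lattice}
$$
Q(N,s)=\{A\sbe[N] \mid |A|\le s\},
$$
ordered by inclusion.

Local dimension was introduced by Ueckerdt~\cite{U}. It was compared with other notions of dimension by Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite{BPSTT}, and a version using the average frequency has recently been studied in~\cite{DHMST}. Kim, Martin, Masa\v{r}\'{\i}k, Shull, Smith, Uzzell and Wang~\cite{KMMSSUW} obtained lower bounds for Boolean lattices by counting, and Lewis~\cite{L} developed this approach for pairs of layers.

The dimension of $D_n$ is quite well understood. Lewis and Souza~\cite{LS} proved that
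\begin{equation}
\label{dim}
\left(\frac1{16}-o(1)\right)\frac{(\log n)^2}{(\log\log n)^2}\le\dim D_n\le O\left(\frac{(\log n)^2}{\log\log n}\right),
\end{equation}
and Souza and Versteegen~\cite{SV} lowered the upper bound to within a factor $O(\log\log\log n)$ of the lower one. Much less has been known about the local dimension. The counting bound for two layers in~\cite{L} gives
\begin{equation}
\label{old}
\ldim D_n=\Omega\left(\frac{\log n}{\log\log n}\right),
\end{equation}
while the only upper bound of which we are aware is $\ldim D_n\le\dim D_n$. These estimates differ by a factor of $(\log n)^{1-o(1)}$, and they do not decide whether the two parameters have the same order. Our main result improves both of them.

\begin{thm}
\label{DivThm}
There is a constant $c>0$ such that, as $n\to\infty$,
$$
\frac{c\log n}{(\log\log n)^{1/2}(\log\log\log n)^2}\le\ldim D_n\le(2+o(1))\frac{\log n}{\log\log\log n}.
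$$
Consequently
$$
\ldim D_n=(\log n)^{1+o(1)}=(\dim D_n)^{1/2+o(1)}.
$$
\end{thm}

This settles the exponent of $\log n$. It does not give the exact order of magnitude, since a factor of $(\log\log n)^{1/2+o(1)}$ remains between the two sides. The lower bound will be a consequence of the following result about sets.

\begin{thm}
\label{SetThm}
There are positive constants $c$, $C$ and $M_0$ with the following property. If $M=N/s\ge M_0$ and $s\ge\log M$, then
$$
c\,s\,\frac{(\log M)^{1/2}}{(\log\log M)^2}\le\ldim Q(N,s)\le C\,s\,\frac{\log M}{\log\log M}.
$$
\end{thm}

In the next section we construct local realizers from rooted trees and deduce both upper bounds. Section~\ref{wei} attaches a weight to each pair consisting of a point of $[N]$ and a ple, and establishes two inequalities for these weights. They are combined in Section~\ref{tru} to complete the proof of Theorem~\ref{SetThm}. We return to divisibility in Section~\ref{div}, and the final section contains some comments and problems.

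\section{Trees}
\label{tre}

Our construction adapts the familiar device of covering a range of keys by vertices of a search tree. The linear order within a ple lets us do this cheaply at vertices where no branching takes place.

Let $T$ be a finite rooted tree with at least one edge, and let $Y$ be its set of leaves. Write $\deg\si$ for the number of children of a vertex $\si$. Given a function $u$ from $Y$ to the nonnegative integers, let $T(u)$ be the set consisting of the root and all vertices on paths from the root to leaves $y$ with $u(y)>0$. A {\em fork of $u$} is a vertex with at least two children in $T(u)$. The number of forks is at most the number of leaves at which $u$ is positive.

\begin{lem}
\label{TreeLem}
Let $P$ be a finite set of functions from $Y$ to the nonnegative integers, ordered pointwise.Then $P$ has a local realizer in which the frequency of each $u$ is at most
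$$
2\,|T(u)|+\sum_{\si \text{ a fork of } u}\deg\si.
$$
\end{lem}

\begin{proof}
Fix a linear extension of $P$. Given a subset $X\sbe P$ and an order-preserving function $f$ from $P$ to the integers, we get a ple by sorting $X$ according to $f$ and using the fixed extension to break ties.

For each vertex $\tau$ we define two such functions. If $\tau$ is a leaf, put $f^+_\tau(u)=f^-_\tau(u)=u(\tau)$. Otherwise, number the children of $\tau$ as $1,\ldots,\deg\tau$, and let $f^+_\tau(u)$ be the largest number of a child lying in $T(u)$, or $0$ if there is no such child. Define $f^-_\tau$ in the same way using the reversed numbering. These functions preserve order because $u\le v$ implies $T(u)\sbe T(v)$. Note also that if $\tau$ is not the root, then
\begin{equation}
\label{pos}
f^+_\tau(u)>0 \text{ if and only if } \tau\in T(u).
\end{equation}
Now let
\begin{align*}
X^-_\tau&=\{u\in P\mid \tau\in T(u)\},\\
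X^+_\tau&=X^-_\tau\cup\{u\in P\mid \text{the parent of $\tau$ is a fork of $u$}\},
\end{align*}
where the second set in the union is empty when $\tau$ is the root. Let $L^\pm_\tau$ be the ple determined by $X^\pm_\tau$ and $f^\pm_\tau$. The frequency bound is immediate from the definition of the sets $X^\pm_\tau$.

To verify~\eqref{real}, suppose that $u\not\le v$ and choose a leaf $y$ with $u(y)>v(y)$. If $v(y)>0$ then $u$ is above $v$ in $L^-_y$. So assume $v(y)=0$. On the path from the root to $y$, let $\si$ be the last vertex of $T(v)$ and let $\tau$ be the next vertex. Then $\tau\in T(u)\setm T(v)$, and there are two cases.

If $\si$ is a fork of $v$, then both $u$ and $v$ belong to $X^+_\tau$. By~\eqref{pos}, $u$ is above $v$ in $L^+_\tau$.

Otherwise $\si$ has at most one child in $T(v)$, and that child is not $\tau$. In one of the two numberings, $\tau$ has a larger number than every child of $\si$ in $T(v)$. Hence $f^+_\si(u)>f^+_\si(v)$ or $f^-_\si(u)>f^-_\si(v)$. Since $u,v\in X^-_\si$, one of $L^+_\si$ and $L^-_\si$ has $u$ above $v$.
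\end{proof}

To apply this to $D_n$, fix an integer $b\ge2$. For a prime $p$, let $\hat p$ be the word consisting of the base $b$ digits of $p$ followed by a new symbol $*$. Let $T$ be the tree of all prefixes of the words $\hat p$ with $p\le n$, rooted at the empty word. Its leaves are the words $\hat p$. We identify $u\in[n]$ with the function whose value at $\hat p$ is the exponent of $p$ in $u$, so that divisibility becomes the pointwise order.

For example, if $b=2$ then the codes of $2$, $3$, $5$ and $17$ are
$$
\mathtt{10*},\quad \mathtt{11*},\quad \mathtt{101*},\quad \mathtt{10001*}.
$$
The integer $v=2\cdot5$ has just one fork, the word $\mathtt{10}$. The code of $17$ leaves $T(v)$ at this fork, so $17$ is above $v$ in $L^+_{\mathtt{100}}$. The code of $3$ leaves $T(v)$ at the word $\mathtt{1}$, which is not a fork, so $3$ is above $v$ in one of $L^\pm_{\mathtt{1}}$.

\begin{prop}
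\label{DivUp}
As $n\to\infty$ we have
$$
\ldim D_n\le(2+o(1))\frac{\log n}{\log\log\log n}.
$$
\end{prop}

\begin{proof}
Let $\omega(u)$ be the number of distinct primes dividing $u$. The word $\hat p$ has length at most $2+\log p/\log b$, so
$$
|T(u)|\le1+2\omega(u)+\frac{\log n}{\log b}.
$$
There are at most $\omega(u)$ forks, and each has at most $b+1$ children. By Lemma~\ref{TreeLem}, the frequency of $u$ is at most
$$
2+\frac{2\log n}{\log b}+(b+5)\,\omega(u).
$$
Since $\omega(u)!\le n$, we have $\omega(u)=O(\log n/\log\log n)$. Taking
$$
b=\left\lfloor\frac{\log\log n}{(\log\log\log n)^2}\right\rfloor
$$
makes the last term $O(\log n/(\log\log\log n)^2)$, while $\log b=(1+o(1))\log\log\log n$.
\end{proof}

\begin{prop}
\label{SetUp}
If $M=N/s\ge16$, then $\ldim Q(N,s)=O(s\log M/\log\log M)$.
\end{prop}

\begin{proof}
Put $b=\lceil(\log M)^{1/2}\rceil$ and $h=\lceil\log M/\log b\rceil$. Let the root of $T$ have $s$ children, each of which is the root of a complete $b$-ary tree of height $h$. There are $sb^h\ge N$ leaves, so we may identify $[N]$ with a set of leaves and subsets of $[N]$ with their indicator functions. If $|A|\le s$, then $|T(A)|\le1+s(h+1)$. The sum over the forks of $A$ is at most $s+bs$, the first term accounting for the root. Now apply Lemma~\ref{TreeLem}.
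\end{proof}

\section{Weights}
\label{wei}

We turn to lower bounds. Throughout this section $r$ and $\ell$ are positive integers, $K=2^\ell$ and $N\ge3r$. We fix a local realizer $\cL$ of $Q(N,3r)$ in which every frequency is at most $Kr$.

Informally, a set with about $r$ elements has only about $K$ ple's available for each of them. The difficulty is that a single ple could serve many elements of the same set. Our first lemma shows that this can happen only for a small proportion of sets.

Let $Z\sbe[N]$ have $r+1$ elements. For $z\in Z$ and $L\in\cL$, let $E(L,Z,z)$ be the collection of all $A\sbe Z$ which belong to $L$ and lie strictly above every member of $L$ that is a subset of $Z\setm\{z\}$. Since $A$ is not strictly above itself, every such $A$ contains $z$. So the {\em weight}
$$
\mu(L,Z,z)=\frac{|E(L,Z,z)|}{2^r}
$$
lies between $0$ and $1$. For $0<\mu\le1$ put
$$
\la(\mu)=1+\log(1/\mu) \qquad\text{and}\qquad \phi(\mu)=\frac{\mu}{\la(\mu)^2},
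$$
and let $\phi(0)=0$. Note that $\phi$ is increasing on $[0,1]$.

\begin{lem}
\label{ShareLem}
For every $Z\sbe[N]$ with $r+1$ elements we have
$$
\sum_{z\in Z}\ \sum_{L\in\cL}\phi(\mu(L,Z,z))\le4Kr.
$$
\end{lem}

\begin{proof}
Fix $L$. Each $E(L,Z,z)$ is an upper segment of the linear order which $L$ induces on its members contained in $Z$. So these collections are nested as $z$ varies.

Take a member $A\sbe Z$ of $L$. Let $z_1,\ldots,z_j$ be the elements $z$ for which $A\in E(L,Z,z)$, listed so that
$$
E(L,Z,z_1)\supseteq E(L,Z,z_2)\supseteq\cdots\supseteq E(L,Z,z_j).
$$
Every set in $E(L,Z,z_a)$ then contains all of $z_1,\ldots,z_a$. It follows that $\mu(L,Z,z_a)\le2^{1-a}$, or equivalently $\la(\mu(L,Z,z_a))\ge a$. Therefore
$$
\sum_{a=1}^j\frac1{\la(\mu(L,Z,z_a))^2}\le\sum_{a\ge1}\frac1{a^2}<2.
$$
The double sum in the statement equals $2^{-r}$ times the total of the left side of this inequality over all pairs $(L,A)$ with $A\sbe Z$ and $A\in L$. There are $2^{r+1}$ choices for $A$, and at most $Kr$ choices of $L$ for each. So the double sum is at most $2^{-r}\cdot2\cdot2^{r+1}Kr=4Kr$.
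\end{proof}

By the lemma, the average of $\sum_L\phi(\mu(L,Z,z))$ over all pairs $(Z,z)$ is at most $4K$. Write each such pair as $(W\cup\{i\},i)$, where $|W|=r$ and $i\notin W$. Then there is a set $W$ for which the average over $i\notin W$ is at most $4K$. We fix this $W$ from now on and abbreviate
$$
E_i(L)=E(L,W\cup\{i\},i) \qquad\text{and}\qquad \mu_i(L)=\mu(L,W\cup\{i\},i).
$$
Let $I_0$ be the set of $i\in[N]\setm W$ such that
\begin{equation}
\label{Phi}
\sum_{L\in\cL}\phi(\mu_i(L))\le8K.
\end{equation}
By Markov's inequality,
\begin{equation}
\label{I0}
|I_0|\ge\frac{N-r}2\ge\frac N3.
\end{equation}

For $L\in\cL$ put
$$
V(L)=\{i\in I_0\mid\mu_i(L)>0\}.
$$
We order $V(L)$ by saying that $i$ is {\em higher} than $i'$ if the top member of $E_i(L)$ is above the top member of $E_{i'}(L)$ in $L$. These members are different sets when $i\ne i'$, so this is a linear order. Given $S\sbe I_0$, let
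$$
\Top(L,S)=\{i\in V(L)\mid \text{$i$ is higher than every element of $S\cap V(L)$}\}.
$$
This set is disjoint from $S$, and it can only shrink when $S$ is enlarged. Our second inequality comes from the fact that $\cL$ is a local realizer.

\begin{lem}
\label{CoverLem}
Suppose $S\sbe I_0$ and $|S|\le2r$. Then there is a family $\cC\sbe\cL$ with $|\cC|\le Kr$ such that, for every $i\in I_0\setm S$,
$$
\sum_{\substack{L\in\cC\\ i\in\Top(L,S)}}\mu_i(L)\ge1.
$$
\end{lem}

\begin{proof}
The set $B=W\cup S$ is an element of $Q(N,3r)$. Let $\cC$ consist of the ple's containing $B$.

Fix $i\in I_0\setm S$, and let $A=X\cup\{i\}$ where $X\sbe W$. Since $A\not\sbe B$, some $L\in\cC$ has $A$ above $B$. Any member of $L$ which is a subset of $B$ lies weakly below $B$, and so strictly below $A$. Applying this to the subsets of $W$ shows that $A\in E_i(L)$. Applying it to the top member of $E_{i'}(L)$, for each $i'\in S\cap V(L)$, shows that $i\in\Top(L,S)$.

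Thus each of the $2^r$ sets $A$ belongs to $E_i(L)$ for some $L$ occurring in the sum, which gives the inequality.
\end{proof}

\section{Truncated Boolean lattices}
\label{tru}

We keep the notation of the previous section. Put
$$
\ep=\frac1{64K\ell} \qquad\text{and}\qquad d=2^{15}K^2\ell^3.
$$
Call a ple $L$ {\em heavy at $i$} if $\mu_i(L)\ge\ep$, and {\em light at $i$} if $0<\mu_i(L)<\ep$. Since $\log\ell\le\ell-1$, we have
\begin{equation}
\label{laep}
\la(\ep)=7+\ell+\log\ell\le8\ell.
\end{equation}
So $\phi(\ep)\ge1/(2^{12}K\ell^3)$, and~\eqref{Phi} shows that
\begin{equation}
\label{few}
\text{at most $d$ ple's are heavy at any given $i\in I_0$.}
\end{equation}
There may be a great many light ple's. However, adding a random sample to $S$ prevents them from supplying the weight demanded by Lemma~\ref{CoverLem}.

\begin{lem}
\label{HeavyLem}
Let $I,S\sbe I_0$ with $|I|\ge8r$ and $|S|\le r$. Then there is a family $\cC\sbe\cL$ with $|\cC|\le Kr$ having the following property. For at least $|I|/4$ elements $i\in I$, some $L\in\cC$ is heavy at $i$ and satisfies $i\in\Top(L,S)$.
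\end{lem}

\begin{proof}
For $0<\mu\le1$ define
$$
\theta(\mu)=\ln\left(32K\la(\mu)^2\right).
$$
The derivative of $\mu\,\theta(\mu)$ is $\theta(\mu)-2/(\la(\mu)\ln2)$, which is positive because $\theta(\mu)\ge\ln64$ and $\la(\mu)\ge1$. By~\eqref{laep} we also have $\theta(\ep)\le11+\ell+2\log\ell\le12\ell$. Hence
\begin{equation}
\label{small}
\mu\,\theta(\mu)\le\ep\,\theta(\ep)\le\frac1{4K}\qquad\text{for } 0<\mu\le\ep.
\end{equation}

Let $R$ be the set formed by $r$ independent, uniformly random elements of $I$. For each $L$ put
$$
t(L)=|\Top(L,R)\cap I|.
$$
Suppose $w>0$ and $t(L)\ge w|I|/r$. Then $V(L)\cap I$ has at least $\lceil w|I|/r\rceil$ elements, and $R$ misses the highest $\lceil w|I|/r\rceil$ of them. This is impossible if $w>r$, and otherwise it has probability at most $(1-w/r)^r$. In either case
$$
\Pr\left(t(L)\ge\frac{w|I|}r\right)\le e^{-w}.
$$
Consider the pairs $(i,L)$ with $i\in I$ and $\mu_i(L)>0$, and give such a pair the weight $\mu_i(L)$. Call it {\em exceptional} if $t(L)\ge\theta(\mu_i(L))\,|I|/r$. By~\eqref{Phi}, the expected total weight of the exceptional pairs is at most
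$$
\sum_{i\in I}\ \sum_{L:\,\mu_i(L)>0}\mu_i(L)\,e^{-\theta(\mu_i(L))}
=\frac1{32K}\sum_{i\in I}\ \sum_{L\in\cL}\phi(\mu_i(L))\le\frac{|I|}4.
$$
Fix a choice of $R$ for which this total is at most $|I|/4$. Let $\cC$ be the family obtained by applying Lemma~\ref{CoverLem} to $S\cup R$.

We now bound the total weight of the pairs $(i,L)$ such that
\begin{equation}
\label{pairs}
L\in\cC,\qquad i\in\Top(L,R)\cap I,\qquad \text{$L$ is light at $i$.}
\end{equation}
If such a pair is not exceptional and has weight $\mu$, then $t(L)<\theta(\mu)|I|/r$. So~\eqref{small} gives
$$
\mu<\frac{\mu\,\theta(\mu)\,|I|}{r\,t(L)}\le\frac{|I|}{4Kr\,t(L)}.
$$
A given $L$ occurs in at most $t(L)$ of the pairs~\eqref{pairs}, and there are at most $Kr$ choices for $L$. Thus the nonexceptional ones have total weight at most $|I|/4$. Including the exceptional ones, the pairs~\eqref{pairs} have total weight at most $|I|/2$.

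Finally, call $i\in I\setm(S\cup R)$ {\em bad} if no $L\in\cC$ with $i\in\Top(L,S\cup R)$ is heavy at $i$. By Lemma~\ref{CoverLem}, each bad $i$ contributes weight at least $1$ to the pairs~\eqref{pairs}. So there are at most $|I|/2$ bad elements. Since
$$
|I\setm(S\cup R)|\ge|I|-2r\ge\frac{3|I|}4,
$$
at least $|I|/4$ elements of $I\setm(S\cup R)$ are not bad. These have the required property because $\Top(L,S\cup R)\sbe\Top(L,S)$.
\end{proof}

Say that $S$ {\em blocks} $L$ if $S$ contains the highest element of $V(L)$. In that case $\Top(L,S)$ is empty. Disabling a linear extension by adding a suitably high point to a set is the classical method for bounding the dimension of layers of a Boolean lattice, and it goes back to Dushnik~\cite{D}. Here there are far too many ple's to block them all. Instead we block a few at a time, and keep only those points at which one of the newly blocked ple's is heavy.

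\begin{prop}
\label{MainProp}
Suppose that $Q(N,3r)$ has a local realizer with all frequencies at most $Kr$, where $N\ge3r$ and $K=2^\ell\ge2$. Let $d=2^{15}K^2\ell^3$. Then either $r\le d$ or
$$
N<24\,r\,\bigl(8K(d+1)\bigr)^d.
$$
\end{prop}

\begin{proof}
Suppose that neither conclusion holds. Put
$$
F=8K(d+1)\qquad\text{and}\qquad q=\left\lfloor\frac r{d+1}\right\rfloor.
$$
Then $q\ge r/(2(d+1))$, and $|I_0|\ge8rF^d$ by~\eqref{I0}. We will construct subsets $I_j$ and $S_j$ of $I_0$, for $0\le j\le d+1$, such that
\begin{enumerate}
\item[(B1)] $|I_j|\ge|I_0|/F^j$,
\item[(B2)] $|S_j|\le jq$, and
\item[(B3)] for every $i\in I_j$, at least $j$ ple's are both heavy at $i$ and blocked by $S_j$.
\end{enumerate}
For $j=0$ we use the set $I_0$ already defined, together with $S_0=\emptyset$.

Assume that $I_j$ and $S_j$ have been constructed, where $j\le d$. Then $|I_j|\ge8r$ and $|S_j|\le r$, so Lemma~\ref{HeavyLem} applies and yields a family $\cC$. Assign each of the elements $i$ supplied by the lemma to one $L\in\cC$ which is heavy at $i$ and satisfies $i\in\Top(L,S_j)$. Among the ple's receiving an element, select $q$ which receive the most, or select them all if there are fewer than $q$. Let $I_{j+1}$ be the set of elements assigned to the selected ple's. Since $|\cC|\le Kr$,
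$$
|I_{j+1}|\ge\frac q{Kr}\cdot\frac{|I_j|}4\ge\frac{|I_j|}F,
$$
which gives (B1). Form $S_{j+1}$ from $S_j$ by adding the highest element of $V(L)$ for each selected $L$. This gives (B2).

To check (B3), let $i\in I_{j+1}$ be assigned to $L$. Then $L$ is heavy at $i$ and blocked by $S_{j+1}$. It was not blocked by $S_j$, because $i\in\Top(L,S_j)$. So $L$ is different from the $j$ ple's already known for $i$, and those remain blocked. This completes the construction.

By (B1), the set $I_{d+1}$ is nonempty. By (B3), at least $d+1$ ple's are heavy at any of its elements. This contradicts~\eqref{few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SetThm}]
The upper bound is Proposition~\ref{SetUp}. For the lower bound, take $M_0\ge16$ so that $s\ge4$. Let $r=\lfloor s/3\rfloor$, and note that $r\ge s/5$. Put $k=\ldim Q(N,s)$, and let $K=2^\ell$ be the least power of two with $K\ge2$ and $Kr\ge k$.

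Since $Q(N,3r)$ is a subposet of $Q(N,s)$, Proposition~\ref{MainProp} applies. In its first case we have
$$
\log M\le s\le5r\le5d.
$$
In its second case $M\le N/(3r)<8(8K(d+1))^d$, so that
$$
\log M<3+d\log\bigl(8K(d+1)\bigr).
$$
Either way there is an absolute constant $C_1\ge1$ with
$$
\log M\le C_1K^2(\log K)^4.
$$
If $K\le(\log M)^{1/2}$, then $\log K\le\log\log M$ and we obtain
$$
K\ge\frac{(\log M)^{1/2}}{C_1^{1/2}(\log\log M)^2}.
$$
This inequality is also clearly true if $K>(\log M)^{1/2}$. When $M_0$ is large enough its right side exceeds $2$. The minimality of $K$ then gives $k>Kr/2\ge Ks/10$, and the result follows.
\end{proof}

\section{Divisibility}
\label{div}

It remains to find a large truncated Boolean lattice inside $D_n$. As in~\cite{LS}, we use squarefree numbers with small prime factors.

\begin{proof}[Proof of Theorem~\ref{DivThm}]
The upper bound is Proposition~\ref{DivUp}. For the lower bound, let $n$ be large and put
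$$
s=\left\lfloor\frac{\log n}{4\log\log n}\right\rfloor\qquad\text{and}\qquad N=s^2.
$$
Let $p_1<p_2<\cdots$ be the primes. By Chebyshev's estimate, $p_N\le N^2$ for large $N$. So for any $A\in Q(N,s)$ we have
$$
\prod_{i\in A}p_i\le N^{2s}=s^{4s}\le(\log n)^{4s}\le n.
$$
Thus $A\mapsto\prod_{i\in A}p_i$ embeds $Q(N,s)$ as a subposet of $D_n$.

Here $M=N/s=s$, so the hypotheses of Theorem~\ref{SetThm} hold. Moreover $\log M=(1+o(1))\log\log n$ and $\log\log M=(1+o(1))\log\log\log n$. Hence, for some constant $c'>0$,
$$
\ldim D_n\ge\ldim Q(N,s)\ge c'\,\frac{\log n}{\log\log n}\cdot\frac{(\log\log n)^{1/2}}{(\log\log\log n)^2},
$$
as required. The two bounds together give $\ldim D_n=(\log n)^{1+o(1)}$, and the comparison with $\dim D_n$ follows from~\eqref{dim}.
\end{proof}

\section{Comments and open questions}

\subsection{The remaining factor}

The bounds in Theorem~\ref{DivThm} differ by a factor of $(\log\log n)^{1/2+o(1)}$. The square root in the lower bound has a single source. A heavy ple may have weight as small as $K^{-1-o(1)}$, so~\eqref{Phi} only limits the number of heavy ple's at a point to $d=K^{2+o(1)}$. If one could take $d=K^{1+o(1)}$, then the argument of Proposition~\ref{MainProp} would match the upper bound up to a factor of $(\log\log n)^{o(1)}$. We suspect that the upper bound is the closer of the two, but we have not proved this.

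\begin{problem}
Determine the order of magnitude of $\ldim D_n$. In particular, is
$$
\ldim D_n=\frac{\log n}{(\log\log n)^{o(1)}}\,?
$$
\end{problem}

\subsection{Other truncations}

When $N/s$ is a large constant, both sides of Theorem~\ref{SetThm} are of order $s$. At the opposite extreme, some hypothesis relating $s$ and $N$ is needed for the lower bound. Indeed, for fixed $s$ the dimension of $Q(N,s)$ is only $O(\log\log N)$, by Spencer's construction of scrambling families of orders~\cite{S}.

\begin{question}
How does $\ldim Q(N,s)$ behave when $s$ tends to infinity more slowly than $\log N$?
\end{question}

\end{document}
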